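# Exact existence conditions for bright solitons in a 2D spin-orbit-coupled dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a two-dimensional Rashba condensate with in-plane dipoles and repulsive contact interactions has a soliton as its ground state. Let $a$ and $a_{12}$ be the scattering lengths, $a_d$ the dipolar length, and $a_*=\min\{(a+a_{12})/2,(3a+a_{12})/4\}$. If $a_d>a_*$, a ground state exists for every atom number below collapse. If $a<a_d\le a_*$, it exists in a nonempty window of atom numbers that begins at a positive value. In all other cases there is none. The proof rests on an inequality which bounds the excess of out-of-plane over in-plane spin by the kinetic energy above the Rashba minimum. We also distinguish plane-wave from stripe solitons by two order parameters. Finally, we show that the maximal speed of a weakly bound stripe soliton scales as $(a_d-a_*)^4$, whereas a sufficiently attractive dipolar soliton has no speed limit.

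## I. INTRODUCTION

A bright soliton requires attraction to balance dispersion. In two dimensions (2D) the contact and kinetic energies scale in the same way, so a scalar condensate with contact interactions has no stable soliton [1]. Dipoles polarized in the plane remove this obstruction [2], provided that the atom number exceeds a minimum [3]. For a scalar 2D dipolar gas, the existence of minimizers was studied in Ref. [4], and Eychenne and Rougerie found the sharp collapse criterion [5].

Rashba spin-orbit coupling is another stabilizing mechanism. It places the dispersion minimum on a ring, and a uniform repulsive gas then forms a plane-wave or a stripe phase [6]. Solitons were found numerically for attractive contact interactions by Sakaguchi, Li, and Malomed, who also observed a limit on their speed [7]. Competing contact interactions were treated numerically in Ref. [8]. Recently, Inui proved the existence and stability of ground states of small norm when all contact couplings are attractive [9].

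Xu, Zhang, and Zhang combined the two mechanisms [10]. Using variational and imaginary-time calculations, they found plane-wave solitons for $a_{12}<a$ and stripe solitons for $a_{12}>a$. Further numerical solutions appear in Refs. [11,12]. To our knowledge, the region in which these ground states exist has not been determined. The results of Refs. [5,9] do not give it, because the sign of the interaction energy now depends on the spin texture.

In this paper we find that region for all parameters of the model of Ref. [10]. The two lengths in $a_*$ correspond to the interaction energies of the uniform phases of Ref. [6], so binding for $a_d>a_*$ is natural. The difficulty is the converse. For $a<a_d\le a_*$, a spin-polarized region is still attractive, and one must show that no texture can exploit this at small atom number. Lemma 2 does so, and it is the main new tool.

Section II sets up the energy functional. Section III proves the existence theorem and identifies the two types of soliton. Section IV treats moving solitons, and Sec. V summarizes the results and their limits.

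## II. MODEL

We use the dimensionless model of Ref. [10], with dipoles along $y$ and lengths in units of the transverse oscillator length $l_z$. States are spinors $\Phi\in H^1(\mathbb R^2;\mathbb C^2)$ with $\|\Phi\|=1$ unless stated otherwise. Unlabeled norms are $L^2$ norms, $\hat f(\mathbf k)=\int e^{-i\mathbf k\cdot\mathbf r}f$, and $\int_{\mathbf k}=(2\pi)^{-2}\int d^2k$.

The single-particle Hamiltonian is $p^2/2+\alpha D$, where $\alpha>0$ and

$$D=\mathbf p\cdot\boldsymbol\tau,\qquad \boldsymbol\tau=(\sigma_y,-\sigma_x),\qquad D^2=p^2 .$$

The matrices $\tau_1,\tau_2,\sigma_z$ obey the Pauli algebra. Define

$$n=\Phi^\dagger\Phi,\qquad m=\Phi^\dagger\sigma_z\Phi,\qquad \mathbf s=\Phi^\dagger\boldsymbol\tau\Phi,\qquad n^2=m^2+|\mathbf s|^2 .$$

The energy per atom is $T+I-\alpha^2/2$, with

$$T=\tfrac12\|(D+\alpha)\Phi\|^2,$$

$$I=\int\Big[\frac\gamma2\big(|\Phi_\uparrow|^4+|\Phi_\downarrow|^4\big)+\gamma_{12}|\Phi_\uparrow|^2|\Phi_\downarrow|^2\Big]-\frac g2\|n\|^2+W,$$

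$$W=\frac{3g}2\int_{\mathbf k}\frac{k_y^2}{k^2}h(k)|\hat n|^2 .$$

For $N$ atoms the couplings are

$$(\gamma,\gamma_{12},g)=\frac{2\sqrt{2\pi}N}{l_z}(a,a_{12},a_d),\qquad a,a_{12}\ge0,\quad a_d>0 .$$

The dipolar coupling of Ref. [10] is $\gamma_d=g/\sqrt{2\pi}$. The form factor is

$$h(k)=\sqrt{\tfrac\pi2}\,k\,e^{k^2/2}\operatorname{erfc}\big(k/\sqrt2\big)=\int_0^\infty e^{-t-t^2/2k^2}dt .$$

Thus $0<h<1$, $h\le\sqrt{\pi/2}\,k$, and $1-h\sim k^{-2}$ as $k\to\infty$. In particular, $W>0$.

Put $\delta=\gamma_{12}-\gamma$, $\delta_\pm=\max(\pm\delta,0)$, and

$$\kappa_p=g-\frac{\gamma+\gamma_{12}}2,\qquad \kappa=\kappa_p+\frac{\delta_+}4,\qquad \kappa_0=\kappa_p+\frac{\delta_+}2 .$$

Then $\kappa$ is a positive multiple of $a_d-a_*$, and $\kappa_0$ is the same multiple of $a_d-\min\{a,a_*\}$. With $M=\|m\|^2-\|\mathbf s\|^2$, we have

$$I=-\frac{\kappa_p}2\|n\|^2-\frac\delta4\|m\|^2+W=-\frac\kappa2\|n\|^2-\frac{\delta_+}8M+\frac{\delta_-}4\|m\|^2+W. \tag{1}$$

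A *ground state* is a minimizer of $e=\inf(T+I)$.

We use the sharp Gagliardo–Nirenberg inequality [1], applied to $\sqrt n$:

$$\kappa_T\|n\|^2\le\|\nabla\sqrt n\|^2\le\|\nabla\Phi\|^2,\qquad \kappa_T\simeq5.85 . \tag{2}$$

The first inequality is an equality for the Townes profile. The letters $c,C$ denote positive constants that may change from line to line.

## III. STATIONARY BRIGHT SOLITONS

The symbol of $T$ has eigenvalues $(k\pm\alpha)^2/2$, which vanish only on the ring $k=\alpha$. Hence $T>0$ for every nonzero state. Whether a soliton forms is decided by two numbers,

$$B=\sup_\Phi\frac{-I}{T},\qquad \Lambda=\sup_f\frac{\mathcal A[f]}{\|\nabla f\|^2},\qquad \mathcal A[f]=\int_{\mathbf k}\Big(\kappa_0-3g\frac{k_y^2}{k^2}\Big)\big|\widehat{f^2}\big|^2,$$

where $f$ is real and normalized. By (2), and by stretching $f$ along $y$, we have $0<\Lambda\le\kappa_0/\kappa_T$ whenever $\kappa_0>0$. Both $B$ and $\Lambda$ are proportional to $N$, so $N_b=N/B$ and $N_c=N/\Lambda$ do not depend on $N$. Moreover, $N_c$ does not depend on $\alpha$.

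**Theorem 1.** *For every $\alpha>0$, the set of atom numbers for which a ground state exists is*

1. *the interval $(0,N_c)$, if $a_d>a_*$;*
2. *the interval $[N_b,N_c)$, if $a<a_d\le a_*$, where*
$$\frac{5\,l_z}{4\sqrt{2\pi}\,(a_{12}-a)}\le N_b<N_c ;$$
3. *empty, if $a_d\le\min\{a,a_*\}$.*

*When it is nonempty and $N\ne N_b$, the set of ground states is orbitally stable.*

Stability means that any solution which conserves norm and energy, and starts close to this set in $H^1$, stays close to it.

We begin with trial states. Their length is the square of their width, which is the Knapp scaling used by Lenzmann and Weth for the biharmonic equation [13].

**Lemma 1.** *For small $\lambda>0$ there are states with $T+I\le-c\kappa\lambda^3+C\lambda^4$. The constants are locally uniform in $\alpha>0$ and in the couplings. In particular, $e\le0$ always, and $e<0$ if $\kappa>0$.*

*Proof.* The unit spinor $Z(y)=e^{i\alpha y\sigma_x}Z_0$ solves $(D+\alpha)Z=0$. For $\delta\le0$, take $Z_0=(1,1)^T/\sqrt2$, a plane wave with $Z^\dagger\sigma_zZ=0$. For $\delta>0$, take $Z_0=(1,0)^T$, a stripe with $Z^\dagger\sigma_zZ=\cos2\alpha y$.

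Let $f$ be a normalized Gaussian and $f_\lambda=\lambda^{3/2}f(\lambda x,\lambda^2y)$. Set

$$\Phi=\frac{\alpha-D}{2\alpha}(f_\lambda Z)=f_\lambda Z+\frac i{2\alpha}(\boldsymbol\tau\cdot\nabla f_\lambda)Z .$$

Since $Z''=-\alpha^2Z$,

$$2\alpha(D+\alpha)\Phi=Z\nabla^2f_\lambda+2Z'\partial_yf_\lambda,$$

and so $T=O(\lambda^4)$. The second term of $\Phi$ is $O(\lambda)$ relative to the first, both in $L^2$ and in $L^4$. Therefore $\|\Phi\|=1+O(\lambda)$ and $\|n\|^2=\lambda^3\|f\|_4^4+O(\lambda^4)$.

For the plane wave, $\|m\|^2=O(\lambda^4)$. For the stripe, $\|m\|^2=\|n\|^2/2+O(\lambda^4)$. The bound $h\le\min(1,Ck)$ gives $W=O(\lambda^4)$. Normalizing $\Phi$ and using (1) proves the claim. ∎

The next lemma shows that a spin polarization larger than that of the stripe costs kinetic energy.

**Lemma 2.** *Let $\epsilon=\|(D+\alpha)\Phi\|$. For every $\alpha>0$,*

$$M\le\tfrac85\,\epsilon^2 . \tag{3}$$

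*Define $u$ by $\hat u=|\hat\Phi|$, and put $X=\epsilon\|u\|_6^3/\alpha$. Then*

$$M\le2\sqrt2\,X,\qquad\text{and}\qquad \|\Phi\|_6^3\le\|u\|_6^3\le C\alpha^{1/2}\epsilon^{3/2}\ \ \text{if }\epsilon\le\alpha . \tag{4}$$

*Proof.* All these inequalities are invariant under dilations, so we set $\alpha=1$. Let $F=(D+1)\Phi$, $\rho=|\hat\Phi|$, and $\varphi=|\hat F|$. Then $|k-1|\rho\le\varphi$.

*Step 1: a pointwise bound.* Expand $\hat\Phi(\mathbf k)=\sum_dc_d\chi_d$ in orthonormal spinors with $(\mathbf k\cdot\boldsymbol\tau)\chi_d=-d\chi_d$, where $d=\pm k$. Then $\varphi^2=\sum_d|d-1|^2|c_d|^2$. Let primes refer to $\mathbf k'=\mathbf k+\mathbf q$. We have

$$\hat m(\mathbf q)=\int_{\mathbf k}\sum_{d,d'}m_{dd'},\qquad m_{dd'}=\bar c_d\,c'_{d'}\,\chi_d^\dagger\sigma_z\chi'_{d'} .$$

The matrix identity

$$(\mathbf k\cdot\boldsymbol\tau)\sigma_z+\sigma_z(\mathbf k'\cdot\boldsymbol\tau)=i(q_1\tau_2-q_2\tau_1)$$

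implies

$$\Big|\int_{\mathbf k}\sum_{d,d'}(d+d')\,m_{dd'}\Big|\le q\,|\hat{\mathbf s}(\mathbf q)| . \tag{5}$$

Put $Q=\max(q,2)$ and $t=(d+d')/Q$. We claim that

$$|1-t|\le\tfrac12\big(|d-1|+|d'-1|\big). \tag{6}$$

If $Q=2$, or $d+d'\ge Q$, or $d+d'\le0$, then $|1-t|\le|1-(d+d')/2|$, and (6) follows. In the remaining case, $0<d+d'<Q=q\le|d|+|d'|$. Exactly one of $d,d'$ is then negative, say $d$, and $Q-d-d'\le2|d|$. Hence

$$0<1-t\le\min(1,|d|)\le\tfrac12(1+|d|)=\tfrac12|d-1| ,$$

which proves (6).

Now write $m_{dd'}=t\,m_{dd'}+(1-t)m_{dd'}$, and apply (5) to the first part and (6) to the second. The $2\times2$ matrix $\chi_d^\dagger\sigma_z\chi'_{d'}$ is unitary, so its Hilbert–Schmidt norm is $\sqrt2$. The Cauchy–Schwarz inequality gives

$$|\hat m|\le\zeta|\hat{\mathbf s}|+\sqrt2\,Y,\qquad \zeta=\min(q/2,1),\qquad Y(\mathbf q)=\tfrac12\int_{\mathbf k}(\varphi\rho'+\rho\varphi').$$

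Consequently,

$$|\hat m|^2-2\sqrt2\,|\hat m|\,Y\le\zeta^2|\hat{\mathbf s}|^2 . \tag{7}$$

*Step 2: integration.* Define $w$ by $\hat w=\varphi$. Then $Y$ is the Fourier transform of $\operatorname{Re}(\bar wu)$. Both $|\hat m|$ and $|\hat n|$ are bounded by the transform of $|u|^2$. The Parseval and Hölder inequalities give

$$\int_{\mathbf q}|\hat m|\,Y\le\int|u|^2\operatorname{Re}(\bar wu)\le\|w\|\,\|u\|_6^3=X . \tag{8}$$

Parseval's identity is justified here by truncating $\rho$ and $\varphi$ and using monotone convergence. Integrating (7) gives $M\le2\sqrt2X$. The bound on $\hat n$ likewise gives $\int n^3\le\int|u|^6$.

*Step 3: small $\epsilon$.* We use the Stein–Tomas inequality [14],

$$\Big\|\int_{S^1}b(\boldsymbol\theta)e^{i\boldsymbol\theta\cdot\mathbf r}d\theta\Big\|_6\le C\|b\|_{L^2(S^1)} .$$

Let $u_1$ be the part of $u$ with $|k-1|\le1/2$. Apply the inequality on each circle, and then apply Cauchy–Schwarz in $k$ with the weight $(k-1)^2+\epsilon^2$. This gives

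$$\|u_1\|_6\le C\epsilon\Big(\int\frac{dk}{(k-1)^2+\epsilon^2}\Big)^{1/2}\le C\epsilon^{1/2}.$$

Also, $\|u-u_1\|_6\le C\|u-u_1\|_{H^1}\le C\epsilon$. This completes the proof of (4).

*Step 4: the uniform constant.* For a given $\Phi$, the quantity $\|(D+\alpha)\Phi\|$ is smallest at $\alpha_0=-\langle\Phi,D\Phi\rangle$. It suffices to prove (3) at this value.

If $\alpha_0=0$, then (3) follows from (2). The replacement $\Phi\to\sigma_z\Phi$ reverses the sign of $\alpha_0$ and preserves $M$ and the minimal $\epsilon$. After a dilation we may therefore assume $\alpha=\alpha_0=1$, and then $\|\nabla\Phi\|^2=1+\epsilon^2$.

If $\epsilon^2\ge1/8$, then (2) gives $M\le\|n\|^2\le9\epsilon^2/\kappa_T<\frac85\epsilon^2$.

If $\epsilon^2\le1/8$, we use the sharp Hausdorff–Young inequality [15]. In 2D, with the measure $\int_{\mathbf k}$, it reads

$$\|u\|_6^3\le\frac{36}{25\sqrt5}\,\|\hat u\|_{6/5}^3 .$$

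Hölder's inequality with the weight $\omega=(k-1)^2+2\epsilon^2$ yields

$$\|\rho\|_{6/5}^3\le\Big(\int_{\mathbf k}\omega\rho^2\Big)^{3/2}\int_{\mathbf k}\omega^{-3/2}\le(3\epsilon^2)^{3/2}\,\frac{1+\sqrt{1+2\epsilon^2}}{4\pi\epsilon^2}.$$

Therefore

$$\frac M{\epsilon^2}\le2\sqrt2\cdot\frac{36}{25\sqrt5}\cdot\frac{3\sqrt3}{4\pi}\Big(1+\frac{\sqrt5}2\Big)<1.596 .\qquad∎$$

It remains to control collapse and loss of compactness. We use the following standard splitting property [16,17]. Suppose that $\Phi_j$ is bounded in $H^1$ and $\liminf\|n_j\|>0$. After translations, a subsequence converges weakly to some $\Phi\ne0$. With $R_j=\Phi_j-\Phi$, each of $\|\cdot\|^2$, $\|\nabla\cdot\|^2$, $T$, $I$, and $\mathcal A$ splits into its value at $\Phi$, its value at $R_j$, and an $o(1)$ error.

This also holds for the nonlocal terms, because they are bounded quadratic forms of the densities in $L^2$. Indeed, the cross terms between $\Phi$ and $R_j$ tend to zero strongly in $L^2$, and the densities of $R_j$ tend to zero weakly.

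Part (a) of the next lemma adapts the collapse analysis of Ref. [5] to spinors.

**Lemma 3.** *Let $\kappa_0>0$.*

*(a) If $\Lambda\ge1$, then $e=-\infty$. If $\Lambda<1$, then $T+I\ge c\|\nabla\Phi\|^2-C$.*

*(b) If $\Lambda<1$, every minimizing sequence with $\liminf\|n_j\|>0$ has a subsequence that converges in $H^1$ after translations.*

*Proof.* (a) Put $f=\sqrt n$. Since $0\le m^2\le n^2$,

$$I\ge-\tfrac12\mathcal A[f]-J[f],\qquad J[f]=\frac{3g}2\int_{\mathbf k}\frac{k_y^2}{k^2}(1-h)|\hat n|^2 .$$

Equality holds for $\Phi=fZ_0$, with $Z_0$ as in Lemma 1. Since $|\hat n|\le1$ and $h\to1$, we have $J\le\eta\|n\|^2+C_\eta$ for every $\eta>0$. Together with (2), this proves the lower bound for $\Lambda<1$.

Next, $\Lambda$ is attained. Dilate a maximizing sequence so that $\|f_j\|=\|\nabla f_j\|=1$. Because $\Lambda>0$, the splitting property applies. Let $f\neq0$ be the limit, with $\mu=\|f\|^2$ and $\mu'=\|\nabla f\|^2$. Then

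$$\Lambda\le\Lambda\,[\mu\mu'+(1-\mu)(1-\mu')] .$$

This forces $\mu=\mu'=1$, so $f$ is a maximizer.

Take $\Phi=f_LZ_0$ with $f_L=L^{-1}f(\mathbf r/L)$. Since $f$ is real, $\langle\Phi,D\Phi\rangle=0$, and

$$T+I=\frac{1-\Lambda}{2L^2}+\frac{\alpha^2}2-J[f_L].$$

As $L\to0$, the transform of $f_L^2$ tends to $1$ pointwise. Since $1-h\sim k^{-2}$, Fatou's lemma gives $J[f_L]\to\infty$. Hence $e=-\infty$ for $\Lambda\ge1$.

(b) The sequence is bounded by (a). By homogeneity, any state of squared norm $\mu\le1$ obeys $T+I\ge\mu^2e+(1-\mu)T$. Apply this to the weak limit $\Phi$, with $\mu=\|\Phi\|^2>0$, and to $R_j$. We obtain

$$e\ge[\mu^2+(1-\mu)^2]\,e+(1-\mu)T[\Phi].$$

As $e\le0<T[\Phi]$, this requires $\mu=1$. Then $R_j\to0$ in $L^2$ and $L^4$, so $I[R_j]\to0$. The splitting now shows that $\Phi$ is a minimizer and that $T[R_j]\to0$. ∎

*Proof of Theorem 1.* In case 3, $\kappa_0\le0$. Thus $T+I>0\ge e$ for every state, and the infimum is not attained.

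In cases 1 and 2, $\kappa_0>0$, and Lemma 3(a) excludes $N\ge N_c$. If $N<N_c$ and $e<0$, no minimizing sequence can have $\|n_j\|\to0$ along a subsequence, because $|I|\le C\|n\|^2$. Lemma 3(b) then gives a ground state. The Cazenave–Lions argument [18] turns this compactness into orbital stability. By Lemma 1, this settles case 1.

In case 2, $\kappa\le0<\delta$. Equations (1) and (3) give

$$-I\le\frac\delta8M\le\frac{2\delta}5T .$$

Hence $B\le2\delta/5$, which is the stated lower bound on $N_b$. At $N=N_c$ we have $e=-\infty$, so $B>1$ there. This proves $N_b<N_c$.

For $N<N_b$, we have $T+I\ge(1-B)T>0\ge e$, and there is no ground state. For $N_b<N<N_c$, we have $e<0$, and there is one.

At $N=N_b$, we have $e=0$. Choose $\Phi_j$ with $-I/T\to1$. Lemma 3(a) shows that this sequence is bounded, so it is minimizing. By (4), $-I\le CT^{5/4}$ when $T$ is small. Thus $T$, $-I$, and $\|n_j\|$ all stay away from zero, and Lemma 3(b) gives a ground state. ∎

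The last argument applies to any ground state in case 2, since $-I\ge T$. The soliton therefore appears abruptly at $N_b$, with $\|n\|$ bounded away from zero.

The argument for case 3 also covers $a_d=0$. In particular, the localized states reported in Ref. [12] for a purely repulsive nondipolar gas cannot be ground states in the unbounded plane.

To apply Theorem 1 to given parameters, one needs an upper bound on $\Lambda$. Let $\kappa_0>0$, and put

$$\beta^2=\frac{3g}{\kappa_0}-1,\qquad b=\frac2{3^{1/4}\pi\beta},\qquad r_0=\frac{b\kappa_T}2 .$$

If $r_0\le1$, then

$$\Lambda\le\frac{\kappa_0\,b}{1+r_0^2}. \tag{9}$$

To prove this, let $A=\|\partial_xf\|$ and $\Gamma(x,k_y)=\int e^{-ik_yy}f^2dy$. Then $|\Gamma(x,k_y)|\le\Gamma(x,0)\le A$, and Cauchy–Schwarz gives $\int|\partial_x\Gamma|^2dx\le4A^3$. The sharp 1D inequality $\|\psi\|_4^4\le\|\psi\|^3\|\psi'\|/\sqrt3$, applied to $\psi=\Gamma(x,0)^{1/2}$, gives $\int|\Gamma|^2dx\le A/\sqrt3$.

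The kernel of $\mathcal A$ satisfies

$$\kappa_0\frac{k_x^2-\beta^2k_y^2}{k^2}\le\kappa_0\min\Big\{1,\frac{k_x^2}{4\beta^2k_y^2}\Big\}.$$

Therefore

$$\mathcal A[f]\le\kappa_0\int\frac{dk_y}{2\pi}\min\Big\{\frac A{\sqrt3},\frac{A^3}{\beta^2k_y^2}\Big\}=\kappa_0bA^2 .$$

Rescaling $y$ in (2) also gives $\mathcal A[f]\le2\kappa_0A^2r/\kappa_T$, where $r=\|\partial_yf\|/A$. Divide the smaller of the two bounds by $\|\nabla f\|^2=A^2(1+r^2)$. The result is largest at $r=r_0$, which proves (9).

Figure 1 of Ref. [10] uses $\gamma=8$ and $g\simeq13.44$. For $\gamma_{12}=10$, we have $\kappa\simeq4.94$ and $\Lambda\le\kappa_0/\kappa_T<0.93$. For $\gamma_{12}=6$, we have $\kappa\simeq6.44$, and (9) gives $\Lambda<0.99$. Both parameter sets thus have stable ground states for every $\alpha>0$.

We next distinguish the two types of soliton. With the current $\mathbf j=\operatorname{Im}\Phi^\dagger\nabla\Phi$, define

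$$P=\frac{\|m\|^2}{\|n\|^2},\qquad K=-\frac{\int\mathbf j\cdot\mathbf s}{\alpha\|n\|^2}.$$

Here $P$ measures the contrast between the components, and $K$ measures the phase gradient locked to the spin. The uniform plane wave has $(P,K)=(0,1)$, and the uniform stripe has $(P,K)=(1/2,0)$.

**Theorem 2.** *(a) Every ground state has $P\le1/3$ if $\gamma_{12}<\gamma$, and $P\ge1/3$ if $\gamma_{12}>\gamma$.*

*(b) Fix $\alpha,\gamma,\gamma_{12}$ with $0\ne\delta<5/2$, and decrease $g$ so that $\kappa\downarrow0$. Ground states then exist, $-e$ is of exact order $\kappa^4$, and $\|n\|^2$ is of exact order $\kappa^3$. Moreover,*

$$(P,K)=(0,1)+O(\kappa)\ \ \text{if }\delta<0,\qquad (P,K)=(\tfrac12,0)+O(\kappa)\ \ \text{if }\delta>0 .$$

*For $\delta>0$, the density difference oscillates at wave number $2\alpha$, in the sense that*

$$\int_{\mathbf q}|q-2\alpha|\,|\hat m|^2\le C\kappa\|m\|^2 . \tag{10}$$

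*Proof.* (a) We use the time-reversal degeneracy noted in Refs. [9,10]. The map $\mathcal T\Phi=(-\bar\Phi_\downarrow,\bar\Phi_\uparrow)^T$ commutes with $D$, and $\Phi^\dagger\mathcal T\Phi=0$ pointwise. The three states

$$\Phi,\qquad(\Phi+\mathcal T\Phi)/\sqrt2,\qquad(\Phi+i\mathcal T\Phi)/\sqrt2$$

therefore have the same $n$ and $T$. Up to sign, their polarizations are $m$, $2\operatorname{Re}(\Phi_\uparrow\Phi_\downarrow)$, and $2\operatorname{Im}(\Phi_\uparrow\Phi_\downarrow)$. The squares of these sum to $n^2$, so the three values of $P$ sum to one. By (1), a ground state has the smallest of the three values if $\delta<0$, and the largest if $\delta>0$.

(b) For small $\kappa$, we have $\kappa_0<\kappa_T$, so ground states exist. Lemma 1, with $\lambda$ a small multiple of $\kappa$, gives $e\le-c\kappa^4$. Put $\theta=1-2\delta_+/5>0$. By (1) and (3),

$$0>2e\ge\theta\epsilon^2-\kappa\|n\|^2 . \tag{11}$$

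Equation (2) gives $\kappa_T\|n\|^2\le(\alpha+\epsilon)^2$, so $\epsilon\to0$. Then (4) gives $\|n\|^2\le\|\Phi\|\,\|\Phi\|_6^3\le C\epsilon^{3/2}$. Inserting this in (11), we find $\epsilon\le C\kappa^2$, $\|n\|^2\le C\kappa^3$, and $e\ge-C\kappa^4$. Equation (11) and $e\le-c\kappa^4$ also give $\|n\|^2\ge c\kappa^3$. In particular,

$$X\le C\epsilon^{5/2}\le C\kappa^2\|n\|^2 .$$

A ground state has $I<0$. For $\delta<0$, Eq. (1) therefore gives $P<2\kappa/|\delta|$. For $\delta>0$, use $M=(2P-1)\|n\|^2$ in (1) and (4) to get

$$-4\kappa/\delta<2P-1\le C\kappa^2 .$$

To find $K$, note that the Pauli algebra gives

$$\operatorname{Re}\,\Phi^\dagger(\mathbf s\cdot\boldsymbol\tau-m\sigma_z)D\Phi=\mathbf j\cdot\mathbf s+\tfrac12\big[\partial_y(ms_1)-\partial_x(ms_2)\big].$$

Integrate this and substitute $D\Phi=(D+\alpha)\Phi-\alpha\Phi$. The matrix in parentheses has norm $n$, so

$$\Big|\int\mathbf j\cdot\mathbf s-\alpha M\Big|\le\epsilon\|\Phi\|_6^3\le\alpha X .$$

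Hence $K=1-2P+O(\kappa^2)$.

For (10), rescale to $\alpha=1$. Multiply (7) by $2-\zeta^2$, use $(2-\zeta^2)\zeta^2\le1$, and apply (8). This gives

$$\int_{\mathbf q}(1-\zeta^2)|\hat m|^2\le-M+4\sqrt2X\le C\kappa\|n\|^2,$$

which controls the region $q\le2$. For $q>2$, we have $q-2\le|k-1|+|k'-1|$, so $(q-2)|\hat m|\le2Y$. By (8), this region contributes at most $2X$. Since $P\to1/2$, (10) follows. ∎

## IV. MOVING BRIGHT SOLITONS

Spin-orbit coupling breaks Galilean invariance, so each velocity defines its own variational problem. As in Ref. [10], we minimize the energy in the comoving frame. This amounts to minimizing $T_v+I$, with

$$T_v=\big\langle\Phi,\big[\tfrac12p^2+\alpha D-\mathbf v\cdot\mathbf p+\tfrac12(\alpha+v)^2\big]\Phi\big\rangle .$$

A minimizer gives a solution $\Phi(\mathbf r-\mathbf vt)e^{-i\mu t}$, and we call it a *moving ground state*.

For $v>0$, set $\alpha'=\alpha+v$, $\nu=v/\alpha'$, and $\mathbf k_0=\alpha'\mathbf v/v$. Expanding the squares gives the identity

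$$2T_v=(1-\nu)\epsilon^2+\nu G^2,\qquad \epsilon=\|(D+\alpha')\Phi\|,\qquad G=\|(\mathbf p-\mathbf k_0)\Phi\| . \tag{12}$$

**Theorem 3.** *(a) If $\kappa_p>\kappa_T$ and $\Lambda<1$, a moving ground state exists for every $\mathbf v$.*

*(b) If $\delta\le5/2$, there is none when $\nu(\kappa_T-\delta_+/4)\ge\kappa$.*

*(c) In the limit of Theorem 2(b) with $\delta>0$, a moving ground state exists for $v\le c\kappa^4$, and none exists for $v\ge C\kappa^4$. With $\delta<0$, one exists for all $v\le c\kappa^2$. These bounds hold in every direction.*

*Proof.* Let $\chi$ be the unit spinor with $(\mathbf k_0\cdot\boldsymbol\tau)\chi=-\alpha'\chi$, and let $f$ be the Townes profile. The state $\chi e^{i\mathbf k_0\cdot\mathbf r}f_L$ has $m=0$. As $L\to\infty$,

$$T_v+I=\frac{\kappa_T-\kappa_p}{2L^2}\|f\|_4^4+O(L^{-3}).$$

Thus $e_v=\inf(T_v+I)\le0$.

The lower bound and the compactness in Lemma 3 remain valid for $T_v$. They use only that the kinetic form is positive, translation invariant, and equal to $\frac12\|\nabla\Phi\|^2$ up to lower-order terms. A moving ground state therefore exists whenever $\Lambda<1$ and $e_v<0$. This proves (a).

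For (b), apply (2) to $e^{-i\mathbf k_0\cdot\mathbf r}\Phi$, which gives $M\le\|n\|^2\le G^2/\kappa_T$. Use this bound on $\nu M$, and use (3) at coupling $\alpha'$ on $(1-\nu)M$. With $\theta=1-2\delta_+/5\ge0$, Eqs. (1) and (12) and $W>0$ yield

$$2(T_v+I)>(1-\nu)\theta\epsilon^2+\nu\Big(1-\frac{\delta_+}{4\kappa_T}\Big)G^2-\kappa\|n\|^2 . \tag{13}$$

Under the condition in (b), the right side is nonnegative. Then $e_v\le0$ is not attained.

For (c), first let $\delta>0$. Take a stationary ground state. Applying $\mathcal T$ if necessary, we may assume $\mathbf v\cdot\langle\mathbf p\rangle\ge0$. Then $e_v\le e+\alpha v+v^2/2$, which is negative for $v\le c\kappa^4$.

Conversely, let $\Phi$ be a moving ground state. By (b), $\nu=O(\kappa)$, so (13) gives

$$\epsilon^2+\nu G^2\le C\kappa\|n\|^2 . \tag{14}$$

As before, $\epsilon\to0$, and $G\le\epsilon+2\alpha'$ is bounded. Since $I<0$, we also have $P>\frac12-2\kappa/\delta\ge\frac14$.

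Write $\Phi=\phi_1\chi+\phi_2\chi^\perp$. The matrix $\sigma_z$ is off-diagonal in this basis, so $|m|\le2|\phi_1||\phi_2|$. Hence $\|m\|^2\le4\|n\|\,\|\phi_2\|_4^2$. Together with $P\ge1/4$, this gives

$$\|n\|^2\le256\,\|\phi_2\|_4^4\le256\,\|\phi_2\|\,\|\Phi\|_6^3 .$$

The identity $\alpha'+\mathbf k_0\cdot\boldsymbol\tau=(D+\alpha')-\boldsymbol\tau\cdot(\mathbf p-\mathbf k_0)$ shows that $2\alpha'\|\phi_2\|\le\epsilon+G$. Inserting these bounds and (4) in (14), we get

$$\epsilon^2+\nu G^2\le C\kappa(\epsilon+G)\epsilon^{3/2}.$$

The term $C\kappa\epsilon^{5/2}$ can be absorbed on the left. It follows first that $\epsilon\le C\kappa^2G^2$, and then that $\nu\le C\kappa^4G^2\le C\kappa^4$.

Finally, let $\delta<0$. Use the plane-wave state of Lemma 1 at coupling $\alpha'$, rotated in space and spin so that its wave vector is $\mathbf k_0$. It has $G=O(\lambda)$, and the bound $W=O(\lambda^4)$ holds for any orientation. Therefore

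$$T_v+I\le-c\kappa\lambda^3+C\lambda^4+C\nu\lambda^2 .$$

Choosing $\lambda$ as a small multiple of $\kappa$ makes this negative for $v\le c\kappa^2$. ∎

Part (a) depends on the dipolar term $W$. Without it, $\kappa_p>\kappa_T$ would imply collapse. The plane-wave parameters of Fig. 1 of Ref. [10] have $\kappa_p\simeq6.44$ and $\Lambda<0.99$, so they admit moving ground states at all velocities.

Part (c) reflects the composition of a stripe. It contains two opposite momenta, and motion raises the energy of one of them. This cost, of order $\alpha v$, must be paid from a binding energy of order $\kappa^4$.

## V. CONCLUSION

We have obtained necessary and sufficient conditions for ground-state solitons in the 2D Rashba dipolar condensate of Ref. [10]. Spin-orbit coupling removes the minimum atom number exactly when

$$a_d>\min\Big\{\frac{a+a_{12}}2,\ \frac{3a+a_{12}}4\Big\},$$

whatever its strength, and it leaves the collapse point unchanged. For $a<a_d\le(3a+a_{12})/4$, solitons still exist, but they appear abruptly at a positive atom number. Near the binding threshold, the ground states have the order parameters of a plane wave or a stripe according to the sign of $a_{12}-a$. Weakly bound stripe solitons tolerate much smaller velocities than their plane-wave counterparts.

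Several questions remain open. The numbers $N_b$ and $N_c$ are given by variational formulas and explicit bounds, not in closed form. The constant $8/5$ in (3), which sets the range $\delta<5/2$ in Theorems 2 and 3, is not optimal. A polarized Townes profile with $\alpha\to0$ shows that it cannot be lowered below $1/\kappa_T$. We have not determined the envelope of the soliton or proved its uniqueness. All results concern the 2D mean-field functional, and they do not address metastability in three dimensions.
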